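\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Chen groups, linear syzygies, and periods of polynomial forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of a complex hyperplane arrangement, and let
$A=E/I$ be its Orlik--Solomon algebra over a field $\kk$ of
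characteristic $0$. Schenck and Suciu proved that the Chen ranks of $G$
satisfy
\[
\theta_k(G)=\dim_\kk\Tor^E_{k-1}(A,\kk)_k\qquad\text{for all }k\ge2 .
\]
We give a direct proof. A linear syzygy is a closed polynomial $2$-form
with values in $I_2$, and we pair it with a commutator by integrating a
primitive along the logarithm of a loop. Formality, Malcev completions,
Alexander invariants and the BGG correspondence are not needed. The same
forms give short proofs of the lower bound, the growth rate and the
graphic formula of Schenck and Suciu, and of the asymptotic Chen ranks
formula, recently established by Aprodu, Farkas, Raicu and Suciu.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The cohomology ring}
Let $\A=\{H_1,\dots,H_n\}$ be an arrangement of hyperplanes
$H_i=\{f_i=0\}$ in $\C^\ell$, with complement $X$ and group
$G=\pi_1(X)$. We take $\A$ to be central. Nothing is lost, since coning
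an affine arrangement multiplies $X$ by $\C^*$ and changes none of the
numbers compared below.

Let $E$ be the exterior algebra on generators $e_1,\dots,e_n$ of degree
one, and let $\partial$ be the graded derivation with $\partial e_i=1$.
By the theorem of Orlik and Solomon \cite{OS}, the cohomology ring of $X$
is $A=E/I$, where $I$ is generated by the elements
$\partial(e_{i_1}\cdots e_{i_r})$ with $f_{i_1},\dots,f_{i_r}$ linearly
dependent. Here $e_i$ corresponds to the class of
\[
\omega_i=\frac1{2\pi\sqrt{-1}}\,\frac{df_i}{f_i}.
\]

\subsection{Chen ranks and the linear strand}
Write $(g,h)=ghg^{-1}h^{-1}$, and put $G_1=G$, $G_{k+1}=(G,G_k)$,
$G'=G_2$ and $G''=(G',G')$. The \emph{Chen rank} $\theta_k(G)$ is the rank
of the abelian group $\gr_k(G/G'')=G_kG''/G_{k+1}G''$. The main theorem
of Schenck and Suciu \cite{SS} is that, over any field $\kk$ of
characteristic $0$,
\begin{equation}\label{eq:main}
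\theta_k(G)=\dim_\kk\Tor^E_{k-1}(A,\kk)_k\qquad\text{for all }k\ge2 .
\end{equation}

Their proof has two parts. The algebraic part identifies the right side
with the Hilbert function of the linearized Alexander invariant, by means
of the BGG correspondence and the resolution of Eisenbud, Popescu and
Yuzvinsky \cite{EPY}. As they point out, the results of Fr\"oberg and
L\"ofwall \cite{FL} offer another route. The topological part is the
theorem of Papadima and Suciu \cite{PS} that this Hilbert function gives
the Chen ranks. That theorem combines the formality of $X$, a description
of the Malcev completion of $G/G''$, and a presentation of the metabelian
quotient of the holonomy Lie algebra. Recent work still quotes it
\cite{AFRS3}, or derives it again from Malcev completions \cite{Su26}.

\subsection{Resonance}
The \emph{resonance variety} $\RR^1(\A)\subset\mathbb P(E_1)$ consists of
the points $[a]$ such that $a\wedge b\in I_2$ for some $b$ not
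proportional to $a$. Let $h_r$ be the number of its components of
dimension $r$. Suciu \cite{Su01} conjectured that
\begin{equation}\label{eq:chen}
\theta_k(G)=(k-1)\sum_{r\ge1}h_r\binom{r+k-1}{k}\qquad\text{for }k\gg0 .
\end{equation}
Schenck and Suciu proved the inequality $\ge$, showed that $\theta_k(G)$
is eventually a polynomial of degree $\dim\RR^1(\A)$, and settled the
graphic case. Cohen and Schenck \cite{CSc} derived \eqref{eq:chen} from a
reducedness property of the resonance; see also \cite{AFRS1}. A gap in
their verification of that property was pointed out in \cite{AFRS2}.
Aprodu, Farkas, Raicu and Suciu \cite{AFRS3} have now verified it using
multinets, and they obtain \eqref{eq:chen} for all $k\ge\max(2,n-1)$.

\subsection{Outline and results}
Our purpose is to prove \eqref{eq:main} by writing down an isomorphism
and its inverse. In \S\ref{sec:forms} we read $\Tor^E_{k-1}(A,\C)_k$ as a
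space $Z_k$ of closed polynomial $2$-forms. In \S\ref{sec:periods} we show
that
\[
\operatorname{Hom}\big(\gr_k(G/G''),\C\big)\cong Z_k .
\]
A functional gives a form by evaluation on iterated commutators, and a
form gives a functional by integration. These two sections contain the
whole proof of \eqref{eq:main}. Beyond the presentation of $A$, they use
only the Poincar\'e lemma, homotopy invariance of line integrals, and the
Lie bracket on lower central series quotients.

The remaining sections are applications. In \S\ref{sec:res} we prove the
lower bound and the growth rate, and then \eqref{eq:chen} itself, with a
residue argument in place of multinets. We do not recover the explicit
range of \cite{AFRS3}. In \S\ref{sec:ex} we treat graphic arrangements.

Several of the ingredients are old. The resolution in
Lemma~\ref{lem:tor} is the Cartan resolution; see \cite{AAH}. The passage
from functionals to forms is dual to the familiar surjection from the
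holonomy Lie algebra onto the Chen Lie algebra \cite{PS}. Detecting
commutators by integration along paths goes back to Chen's work on free
groups \cite{Ch51}, and our integrals are special iterated integrals
\cite{Ch77}. Iterated integrals of logarithmic forms were related to the
holonomy Lie algebra by Kohno \cite{Ko}, and to resonance by Pereira
\cite{Pe}. The observation made here is that, for $G/G''$, ordinary line
integrals of polynomial forms suffice, and that the forms required are
exactly the linear syzygies.

\section{Polynomial forms and the linear strand}\label{sec:forms}

The ideal $I$ is defined over $\Q$, so the right side of \eqref{eq:main}
is the same for all fields of characteristic $0$. From now on $\kk=\C$.

Let $V=H_1(X,\C)$. It has a basis of meridians $x_1,\dots,x_n$, dual to
the classes of the $\omega_i$. Let $u_1,\dots,u_n$ be the corresponding
coordinates on $V$, and let $P=\C[u_1,\dots,u_n]$, graded by degree.
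Setting $e_i=du_i$, we regard $E$ as the algebra of constant forms on
$V$, and $P\otimes E$ as the algebra of polynomial forms. We write $D_v$
for the derivative in the direction $v\in V$.

\subsection{The quadratic relations}
For a flat $Y$ of rank two, put $x_Y=\sum_{H_i\supset Y}x_i$. Let
$\omega\colon E\to\Omega^*(X)$ be the algebra map with
$\omega(e_i)=\omega_i$. The following two facts are standard.

\begin{lemma}\label{lem:I2}
\textup{(a)} A form $\xi\in E_2$ lies in $I_2$ if and only if
$\xi(x_Y,x_j)=0$ for every rank two flat $Y$ and every $H_j\supset Y$.

\textup{(b)} $\omega(I_2)=0$.
\end{lemma}

\begin{proof}
The space $I_2$ is spanned by the elements
$\partial(e_ie_je_l)=(e_j-e_i)(e_l-e_i)$ for which $H_i,H_j,H_l$ contain
a common rank two flat.

(a) Two hyperplanes meet in exactly one such flat. So
$\xi=\sum_Y\xi_Y$, where $\xi_Y$ involves only the $e_i$ with
$H_i\supset Y$. The stated condition says that $\partial\xi_Y=0$ for all
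$Y$. The spanning elements satisfy it. Conversely, it gives
$\xi_Y=\partial(e_j\xi_Y)\in I_2$, for any $H_j\supset Y$.

(b) For such a triple, $f_l/f_i$ is an affine function of $f_j/f_i$.
Hence $\omega_l-\omega_i$ and $\omega_j-\omega_i$ are proportional at
each point.
\end{proof}

\subsection{Syzygies as closed forms}
For $k\ge2$, define
\[
Z_k=\{\eta\in P_{k-2}\otimes I_2\mid d\eta=0\},
\qquad Z=\bigoplus_{k\ge2}Z_k .
\]
Thus $Z$ is the space of all closed polynomial $2$-forms with values in
$I_2$. It is stable under translations and under each $D_v$.

\begin{lemma}\label{lem:tor}
$\Tor^E_{k-1}(A,\C)_k\cong Z_k$ for all $k\ge2$.
\end{lemma}

\begin{proof}
By the Poincar\'e lemma for polynomial forms,
\[
\cdots\xrightarrow{\,d\,}P_2\otimes E\xrightarrow{\,d\,}P_1\otimes E
\xrightarrow{\,d\,}P_0\otimes E\longrightarrow\C\longrightarrow0
\]
is a graded free resolution of the right $E$-module $\C$. Therefore
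$\Tor^E_{k-1}(A,\C)_k\cong\Tor^E_{k-2}(I,\C)_k$ is the middle homology of
\[
P_{k-1}\otimes I_1\xrightarrow{\,d\,}P_{k-2}\otimes I_2
\xrightarrow{\,d\,}P_{k-3}\otimes I_3 .
\]
Since $I_1=0$, this homology is $Z_k$.
\end{proof}

\section{Chen groups and periods}\label{sec:periods}

Let $\g_k=\gr_k(G/G'')\otimes\C$. The group commutator makes
$\g=\bigoplus\g_k$ a Lie algebra generated by $\g_1=V$, and
$[\g_{\ge2},\g_{\ge2}]=0$ because $G'/G''$ is abelian.

\subsection{From functionals to forms}
Fix $k\ge2$. The space $\g_k$ is spanned by the brackets
$[v_1,[v_2,\dots[v_{k-2},[v,w]]\dots]]$ of elements of $V$. The operators
$\operatorname{ad}v_i$ commute on $\g_{\ge2}$, so these brackets are
symmetric in $v_1,\dots,v_{k-2}$. Hence, for $\lambda\in\g_k^*$, there is
a unique form $\eta\in P_{k-2}\otimes E_2$ such that
\begin{equation}\label{eq:dual}
\big(D_{v_1}\cdots D_{v_{k-2}}\eta\big)(v,w)
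=\lambda\big([v_1,\dots[v_{k-2},[v,w]]\dots]\big)
\end{equation}
for all $v_i,v,w\in V$. The map $\lambda\mapsto\eta$ is linear and
injective.

\begin{lemma}\label{lem:into}
The form $\eta$ belongs to $Z_k$.
\end{lemma}

\begin{proof}
If $k=2$, then $\eta$ is constant, hence closed. If $k\ge3$, the value of
$D_{v_1}\cdots D_{v_{k-3}}d\eta$ on three vectors is the cyclic sum of
\eqref{eq:dual} over its last three arguments. This is zero by the Jacobi
identity, so $d\eta=0$.

By Lemma~\ref{lem:I2}(a), it remains to see that $[x_Y,x_j]=0$ in $\g_2$
when $H_j\supset Y$. Take a generic point $p\in Y$, and a small ball
around $p$ that meets only the hyperplanes containing $Y$. Choose a
meridian $\gamma$ of $H_j$ in this ball. The map
$(s,t)\mapsto p+s(\gamma(t)-p)$, with $|s|=1$, is a torus in $X$ whose
two circles have classes $x_Y$ and $x_j$. These classes are therefore
represented by commuting elements of $G$.
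\end{proof}

\subsection{From forms to functionals}
Let $\widetilde X$ be the universal cover of $X$. Let
$\Log\colon\widetilde X\to V$ be the map that vanishes at the base point
and satisfies $\Log^*(du_i)=\omega_i$. A loop representing $g\in G$ lifts
to $\widetilde X$, and $\Log$ takes the lift to a path in $V$ from $0$ to
the homology class $\bar g$. The path of $gh$ is the path of $g$ followed
by the path of $h$ translated by $\bar g$.

Let $\alpha$ be a polynomial $1$-form on $V$ with $d\alpha\in Z$. By
Lemma~\ref{lem:I2}(b), the form $\Log^*\alpha$ is closed. So the integral
of $\alpha$ along the path of $g$ depends only on $g$; call it
$\int_g\alpha$. Let $T_g$ be pullback by the translation
$u\mapsto u+\bar g$, and put $\Delta_g=T_g-1$. Then
\begin{equation}\label{eq:cocycle}
\int_{gh}\alpha=\int_g\alpha+\int_hT_g\alpha .
\end{equation}
Apply this to both sides of $(g,h)\cdot hg=gh$. Since $(g,h)$ is
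null-homologous, we get
\begin{equation}\label{eq:comm}
\int_{(g,h)}\alpha=\int_h\Delta_g\alpha-\int_g\Delta_h\alpha .
\end{equation}

Now let $\eta\in Z$ and $h\in G'$. Choose a polynomial primitive $\alpha$
of $\eta$, and define the \emph{period}
\[
\langle\eta,h\rangle=\int_h\alpha .
\]
The path of $h$ is closed, and two primitives differ by an exact form, so
the choice of $\alpha$ does not matter.

\begin{lemma}\label{lem:periods}
For $\eta\in Z$, the map $\langle\eta,\cdot\,\rangle\colon G'\to\C$ is a
homomorphism. Moreover:
\begin{enumerate}
\item[(a)] $\langle\eta,(g,h)\rangle=\langle\Delta_g\eta,h\rangle$ for
$g\in G$ and $h\in G'$;
\item[(b)] $\langle\eta,(g,h)\rangle=\eta(\bar g,\bar h)$ for
$g,h\in G$, if $\eta$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Elements of $G'$ translate by zero. So \eqref{eq:cocycle} gives the first
claim, and \eqref{eq:comm} gives (a). For (b), take
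$\alpha=\frac12\eta(u,\cdot\,)$. Then $\Delta_g\alpha$ is the constant
form $\frac12\eta(\bar g,\cdot\,)$, and the right side of \eqref{eq:comm}
equals $\frac12\eta(\bar g,\bar h)-\frac12\eta(\bar h,\bar g)$.
\end{proof}

\subsection{The isomorphism}

\begin{thm}\label{thm:main}
For every $k\ge2$, formula \eqref{eq:dual} defines an isomorphism
$\g_k^*\cong Z_k$. Consequently,
\[
\theta_k(G)=\dim Z_k=\dim\Tor^E_{k-1}(A,\C)_k .
\]
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:tor} and \ref{lem:into}, only surjectivity is left.

The operator $\Delta_g$ lowers the degree of a polynomial, and it agrees
with $D_{\bar g}$ up to terms of still lower degree. We claim that a form
in $Z$ with coefficients of degree at most $j-2$ has zero periods on
$G_{j+1}$. For $j=1$ the form is zero. For $j\ge2$, the group $G_{j+1}$
is generated by the commutators $(g,h)$ with $h\in G_j$, and the claim
follows by induction from Lemma~\ref{lem:periods}(a).

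Let $\eta\in Z_k$. The homomorphism $\langle\eta,\cdot\,\rangle$ kills
$G_{k+1}$ by the claim, and it kills $G''$ because $\C$ is abelian. So it
induces a functional $\lambda\in\g_k^*$. For degree reasons,
$\Delta_{g_1}\cdots\Delta_{g_{k-2}}\eta$ is the constant form
$D_{\bar g_1}\cdots D_{\bar g_{k-2}}\eta$. Using
Lemma~\ref{lem:periods}(a) $k-2$ times, and then (b), we find
\[
\big\langle\eta,(g_1,\dots(g_{k-2},(g,h))\dots)\big\rangle
=\big(D_{\bar g_1}\cdots D_{\bar g_{k-2}}\eta\big)(\bar g,\bar h).
\]
The classes $\bar g$ span $V$, so this is \eqref{eq:dual}. Thus $\lambda$
maps to $\eta$.
\end{proof}

\section{Resonance and the size of the Chen groups}\label{sec:res}

As in \cite{SS}, we use the following description of the resonance
variety, due to Falk \cite{Fa}, Cohen and Suciu \cite{CS99}, and Libgober
and Yuzvinsky \cite{LY}. The components of $\RR^1(\A)$ are the
projectivizations of linear subspaces $L_1,\dots,L_N$ of $E_1$, defined
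over $\Q$, with
\[
\dim L_i\ge2,\qquad \bw^2L_i\subset I_2,\qquad
L_i\cap L_j=0\quad(i\ne j).
\]
If $0\ne a\in L_i$ and $a\wedge b\in I_2$, then $b\in L_i$. Indeed, if
$a$ and $b$ are independent, they span a line in $\RR^1(\A)$, and that
line lies in a single component.

\subsection{The lower bound}
Let $L\subset E_1$ be a subspace with $\bw^2L\subset I_2$, and let
$L^\perp\subset V$ be its annihilator. Let $Z_k(L)\subset Z_k$ consist of
the forms with values in $\bw^2L$. For such a form $\eta$ and
$v\in L^\perp$, we have $D_v\eta=d\iota_v\eta+\iota_vd\eta=0$. So $Z_k(L)$
is just the space of closed $2$-forms on $V/L^\perp$ with homogeneous
coefficients of degree $k-2$. If $\dim L=r+1$, the Poincar\'e lemma gives
\begin{equation}\label{eq:count}
\dim Z_k(L)=(r+1)\binom{r+k-1}{k-1}-\binom{r+k}{k}
=(k-1)\binom{r+k-1}{k}.
\end{equation}

\begin{thm}\label{thm:lower}
For $k\ge\max(2,N+1)$, the sum $Z_k(L_1)+\dots+Z_k(L_N)$ is direct. Hence
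\[
\theta_k(G)\ge(k-1)\sum_{r\ge1}h_r\binom{r+k-1}{k}.
\]
\end{thm}

\begin{proof}
Suppose that $\eta_1+\dots+\eta_N=0$, with $\eta_i\in Z_k(L_i)$ and, say,
$\eta_1\ne0$. For $j\ne1$ we have $V=L_1^\perp+L_j^\perp$. So a
nonconstant form killed by all $D_v$ with $v\in L_1^\perp$ has a nonzero
derivative in some direction from $L_j^\perp$. Since $k-2\ge N-1$, we can
choose $v_j\in L_j^\perp$ one after another so that
$D_{v_N}\cdots D_{v_2}\eta_1\ne0$. This operator kills
$\eta_2,\dots,\eta_N$, a contradiction.
\end{proof}

\subsection{The growth rate}
The ring $S=\Sym V$ acts on $P$ by differentiation, and this action makes
$P$ and $S$ graded duals. We view $S$ as the coordinate ring of $E_1$.

\begin{lemma}\label{lem:supp}
Let $(a,\xi)\mapsto a\xi$ be a bilinear map $E_1\times J\to J'$, with $J$
and $J'$ finite-dimensional. The graded dual of the kernel of
\[
d=\sum_iD_{x_i}\otimes e_i\colon P\otimes J\longrightarrow P\otimes J'
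\]
is a finitely generated $S$-module. Its support is the set of $a\in E_1$
for which $a\colon J\to J'$ is not injective.
\end{lemma}

\begin{proof}
This module is the cokernel of the transpose
$S\otimes J'^*\to S\otimes J^*$. That map is a matrix of linear forms,
whose value at $a$ is the transpose of $a\colon J\to J'$. Apply
Nakayama's lemma.
\end{proof}

Taking $J=I_2$ and $J'=E_3$, we obtain the $S$-module
$W=\bigoplus_kZ_k^*$. It is the linearized Alexander invariant of
\cite{SS}.

\begin{cor}\label{cor:growth}
For $k>\reg W$, the rank $\theta_k(G)$ is given by a polynomial in $k$ of
degree $\dim\RR^1(\A)$. The polynomial is zero if $\RR^1(\A)$ is empty.
\end{cor}

\begin{proof}
For $a\ne0$, the equation $a\wedge\xi=0$ says that $\xi=a\wedge b$ for
some $b$. So the projective support of $W$ is $\RR^1(\A)$. Now take the
Hilbert polynomial of $W$.
\end{proof}

\subsection{The upper bound}
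The next statement is \cite[Theorem~1.2]{AFRS3}. Our proof is different.
Its residue step is a lemma of Ax and Rosenlicht \cite{Ax,Ro}, whose
short proof we include.

\begin{lemma}\label{lem:sep}
If $L$ is one of the $L_i$, then $I_2\cap(L\wedge E_1)=\bw^2L$.
\end{lemma}

\begin{proof}
Let $a=a_1,\dots,a_m$ be a basis of $L$, and let $K$ be the field of
rational functions on $\C^\ell$. By Lemma~\ref{lem:I2}(b),
$\omega(a_j)=\varphi_j\,\omega(a)$ for some $\varphi_j\in K$. The
$\varphi_j$ are linearly independent over $\C$, and $\varphi_1=1$, so
$d\varphi_2\ne0$. Differentiating gives $d\varphi_j\wedge\omega(a)=0$ for
all $j$. Put $K_0=\C(\varphi_1,\dots,\varphi_m)$.

Suppose that $\sum a_j\wedge b_j\in I_2$. Then
$\omega(a)\wedge\sum\varphi_j\omega(b_j)=0$. So
$\sum\varphi_j\omega(b_j)$ is a multiple of $d\varphi_2$, and it vanishes
in the module of differentials $\Omega_{K/K_0}$. In
$K_0\otimes E_1=K_0^n$, write
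\[
\sum_j\varphi_j\otimes b_j=\sum_s\psi_s\otimes\nu_s ,
\]
with $\nu_s\in\Z^n$ and with $\psi_s\in K_0$ linearly independent over
$\Q$. Put $F_s=\prod_if_i^{\nu_{s,i}}$. Then
$\sum_s\psi_s\,dF_s/F_s=0$ in $\Omega_{K/K_0}$.

Each $F_s$ is algebraic over $K_0$. For suppose that $F_1$ is not, and
extend it to a transcendence basis $F_1,t_1,\dots,t_q$ of $K/K_0$. Then
$K$ is a function field in one variable over $K_0(t_1,\dots,t_q)$, and
$F_1$ is nonconstant in it. At a zero of $F_1$, the residue of
$\sum\psi_s\,dF_s/F_s$ is $\sum\psi_s\ord F_s$. This is nonzero by the
independence of the $\psi_s$, a contradiction.

Hence $dF_s$ is a $K$-linear combination of the $d\varphi_j$, and
$\omega(a)\wedge\omega(\nu_s)=0$. Passing to cohomology gives
$a\wedge\nu_s\in I_2$, so $\nu_s\in L$. Thus
$\sum\varphi_j\otimes b_j\in K_0\otimes L$. Since the $\varphi_j$ are
independent over $\C$, every $b_j$ lies in $L$.
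\end{proof}

We finish with a localization argument of the kind used in
\cite{SS,CSc,AFRS1}.

\begin{thm}\label{thm:equal}
For $k\gg0$ we have $Z_k=\bigoplus_iZ_k(L_i)$, and so \eqref{eq:chen}
holds.
\end{thm}

\begin{proof}
Fix $L=L_i$, and let $W_i\subset W$ be the annihilator of
$Z(L)=\bigoplus_kZ_k(L)$. Take
\[
J=I_2/\bw^2L,\qquad J'=E_3/\big(\bw^2L\wedge E_1\big).
\]
The quotient $Z/Z(L)$ embeds in the kernel of
$d\colon P\otimes J\to P\otimes J'$. So $W_i$ is a quotient of the module
in Lemma~\ref{lem:supp}.

Let $0\ne a\in L$ and $\xi\in I_2$, and suppose that
$a\wedge\xi\in\bw^2L\wedge E_1$. Write $E_1=L\oplus M$. The component of
$a\wedge\xi$ in $L\otimes\bw^2M$ is zero, so $\xi$ has no component in
$\bw^2M$. By Lemma~\ref{lem:sep}, $\xi\in\bw^2L$. Thus $a\colon J\to J'$
is injective, and the support of $W_i$ misses $L_i\setminus\{0\}$.

Away from the origin, the support of $W$ is the union of the $L_i$. So
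the submodule $\bigcap_iW_i$ is supported at the origin, and it vanishes
in large degrees. Dually, $Z_k=\sum_iZ_k(L_i)$ for $k\gg0$. Now apply
Theorem~\ref{thm:lower} and \eqref{eq:count}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Pencils}
For a pencil of $n$ lines, $G$ is the product of $\Z$ with a free group
of rank $n-1$, and $I_2=\bw^2L$ with $L=\ker(\partial\colon E_1\to\C)$.
Theorem~\ref{thm:main} and \eqref{eq:count} give
$\theta_k(G)=(k-1)\binom{n+k-3}{k}$ for $k\ge2$. This is Chen's formula
for free groups \cite{Ch51}, which we have not used.

\subsection{Graphic arrangements}
Let $\Gamma$ be a simple graph, and let $\A$ consist of the hyperplanes
$z_a=z_b$ for the edges $ab$ of $\Gamma$. Let $\kappa_2$ and $\kappa_3$
count the complete subgraphs on three and four vertices. The formula
below is obtained in \cite{SS} from \eqref{eq:main} and the syzygy
computations of \cite{SS02}. One can also solve $d\eta=0$ directly.

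Let $x_{ab}$ be the meridian of the edge $ab$, or zero if $ab$ is not an
edge, and put $D_{ab}=D_{x_{ab}}$. Different letters will denote
different vertices. By Lemma~\ref{lem:I2}(a), a form $\xi\in E_2$ lies in
$I_2$ exactly when
\begin{equation}\label{eq:graphI}
\xi(x_{ab},x_{cd})=0\quad\text{and}\quad\xi(x_{ab},x_{ac}+x_{bc})=0
\end{equation}
for all $a,b,c,d$. For a clique $Q$ on three or four vertices, let
$L_Q\subset E_1$ consist of the vectors supported on the edges of $Q$
whose coefficients sum to zero on each triangle of $Q$. This is a plane;
when $|Q|=4$, opposite edges have equal coefficients. It follows from
\eqref{eq:graphI} that $\bw^2L_Q\subset I_2$.

\begin{thm}\label{thm:graphic}
For $k\ge3$ we have $Z_k=\bigoplus_QZ_k(L_Q)$, and so
$\theta_k(G)=(k-1)(\kappa_2+\kappa_3)$.
\end{thm}

\begin{proof}
By \eqref{eq:graphI}, a form $\eta\in Z_k$ is determined by the
polynomials $p_{abc}=\eta(x_{ab},x_{ac})$. These are alternating in
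$a,b,c$, and they vanish unless $abc$ is a triangle. Evaluate $d\eta=0$
on $(x_{ab},x_{ac},x_{bc})$ and on $(x_{st},x_{ab},x_{ac})$ to get
\begin{equation}\label{eq:g1}
(D_{ab}+D_{ac}+D_{bc})p_{abc}=0,\qquad D_{st}p_{abc}=0 .
\end{equation}
Evaluate it on $(x_{ab},x_{bc},x_{cd})$, and interchange $a,b$ or $c,d$,
to get
\begin{equation}\label{eq:g2}
D_{cd}p_{abc}=-D_{ab}p_{bcd}=D_{ab}p_{acd}=-D_{cd}p_{abd}.
\end{equation}
Finally, evaluate it on $(x_{ad},x_{bd},x_{cd})$ and use \eqref{eq:g2} to
get
\begin{equation}\label{eq:g3}
(D_{ad}+D_{bd}+D_{cd})p_{abc}=0 .
\end{equation}

For a set $Q$ of four vertices, call the polynomials $D_{cd}p_{abc}$ with
$\{a,b,c,d\}=Q$ the \emph{$Q$-derivatives} of $\eta$. Fix one labeling of
$Q$. By \eqref{eq:g2} and \eqref{eq:g3}, all the $Q$-derivatives are
determined by $q_b=D_{bd}p_{abc}$ and $q_c=D_{cd}p_{abc}$.

By \eqref{eq:g2}, each $Q$-derivative is, up to sign, a derivative of
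$p_T$ for every triple $T\subset Q$. It therefore vanishes unless $Q$ is
a clique. If $Q$ is a clique, then \eqref{eq:g1} shows that it is killed
by the four triangle sums, and by $D_{st}$ for every edge $st$ not
contained in $Q$. So $q_b$ and $q_c$ are polynomials on the plane
$V/L_Q^\perp$, where $x_{bd}=x_{ac}$ and $x_{cd}=x_{ab}$ form a basis.

Since $D_{cd}q_b=D_{bd}q_c$ and $k\ge3$, there is a unique homogeneous
polynomial $\rho$ of degree $k-2$ on this plane with $D_{bd}\rho=q_b$ and
$D_{cd}\rho=q_c$. Every $2$-form on a plane is closed. So there is a
unique $\eta_Q\in Z_k(L_Q)$ with the same $Q$-derivatives as $\eta$,
namely the one with $\eta_Q(x_{ab},x_{ac})=\rho$.

Forms in $Z_k(L_{Q'})$ have zero $Q$-derivatives for every clique
$Q'\ne Q$. Hence $\eta-\sum_{|Q|=4}\eta_Q$ has zero $Q$-derivatives for
all $Q$. By \eqref{eq:g1}, each of its coefficients $p_T$ is then a
polynomial on $V/L_T^\perp$. It is thus, in a unique way, a sum of forms
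in the spaces $Z_k(L_T)$, with $T$ a triangle. Each summand $Z_k(L_Q)$
has dimension $k-1$, by \eqref{eq:count}.
\end{proof}

\begin{example}
For the complete graph on $m$ vertices, $G$ is the pure braid group, and
$\theta_k(G)=(k-1)\binom{m+1}{4}$ for $k\ge3$, as Cohen and Suciu found
in \cite{CS95}. For $m=4$, the five lines $Z_2(L_Q)$ lie in the
four-dimensional space $I_2$. So the sums in Theorems~\ref{thm:lower} and
\ref{thm:graphic} need not be direct when $k=2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AFRS1} M.~Aprodu, G.~Farkas, C.~Raicu, A.~I.~Suciu,
\emph{Reduced resonance schemes and Chen ranks},
J. Reine Angew. Math. \textbf{814} (2024), 205--240.

\bibitem{AFRS2} M.~Aprodu, G.~Farkas, C.~Raicu, A.~I.~Suciu,
\emph{The effective Chen ranks conjecture}, arXiv:2512.10160.

\bibitem{AFRS3} M.~Aprodu, G.~Farkas, C.~Raicu, A.~I.~Suciu,
\emph{Suciu's Conjecture on hyperplane arrangements}, arXiv:2610.06683.

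\bibitem{AAH} A.~Aramova, L.~Avramov, J.~Herzog,
\emph{Resolutions of monomial ideals and cohomology over exterior
algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 579--594.

\bibitem{Ax} J.~Ax, \emph{On Schanuel's conjectures},
Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem{Ch51} K.-T.~Chen, \emph{Integration in free groups},
Ann. of Math. \textbf{54} (1951), 147--162.

\bibitem{Ch77} K.-T.~Chen, \emph{Iterated path integrals},
Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem{CSc} D.~C.~Cohen, H.~K.~Schenck,
\emph{Chen ranks and resonance}, Adv. Math. \textbf{285} (2015), 1--27.

\bibitem{CS95} D.~C.~Cohen, A.~I.~Suciu,
\emph{The Chen groups of the pure braid group},
Contemp. Math. \textbf{181} (1995), 45--64.

\bibitem{CS99} D.~C.~Cohen, A.~I.~Suciu,
\emph{Characteristic varieties of arrangements},
Math. Proc. Cambridge Philos. Soc. \textbf{127} (1999), 33--53.

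\bibitem{EPY} D.~Eisenbud, S.~Popescu, S.~Yuzvinsky,
\emph{Hyperplane arrangement cohomology and monomials in the exterior
algebra}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4365--4383.

\bibitem{Fa} M.~Falk, \emph{Arrangements and cohomology},
Ann. Comb. \textbf{1} (1997), 135--157.

\bibitem{FL} R.~Fr\"oberg, C.~L\"ofwall,
\emph{Koszul homology and Lie algebras with application to generic forms
and points}, Homology Homotopy Appl. \textbf{4} (2002), no.~2, 227--258.

\bibitem{Ko} T.~Kohno,
\emph{On the holonomy Lie algebra and the nilpotent completion of the
fundamental group of the complement of hypersurfaces},
Nagoya Math. J. \textbf{92} (1983), 21--37.

\bibitem{LY} A.~Libgober, S.~Yuzvinsky,
\emph{Cohomology of the Orlik--Solomon algebras and local systems},
Compositio Math. \textbf{121} (2000), 337--361.

\bibitem{OS} P.~Orlik, L.~Solomon,
\emph{Combinatorics and topology of complements of hyperplanes},
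Invent. Math. \textbf{56} (1980), 167--189.

\bibitem{PS} S.~Papadima, A.~I.~Suciu, \emph{Chen Lie algebras},
Int. Math. Res. Not. (2004), no.~21, 1057--1086.

\bibitem{Pe} J.~V.~Pereira,
\emph{Resonance webs of hyperplane arrangements}, arXiv:1004.0122.

\bibitem{Ro} M.~Rosenlicht,
\emph{On Liouville's theory of elementary functions},
Pacific J. Math. \textbf{65} (1976), 485--492.

\bibitem{SS02} H.~K.~Schenck, A.~I.~Suciu,
\emph{Lower central series and free resolutions of hyperplane
arrangements}, Trans. Amer. Math. Soc. \textbf{354} (2002), 3409--3433.

\bibitem{SS} H.~K.~Schenck, A.~I.~Suciu,
\emph{Resonance, linear syzygies, Chen groups, and the
Bernstein--Gelfand--Gelfand correspondence},
Trans. Amer. Math. Soc. \textbf{358} (2006), 2269--2289.

\bibitem{Su01} A.~I.~Suciu,
\emph{Fundamental groups of line arrangements: enumerative aspects},
Contemp. Math. \textbf{276} (2001), 43--79.

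\bibitem{Su26} A.~I.~Suciu,
\emph{Koszul modules, holonomy Lie algebras, and resonance of groups and
CDGAs}, arXiv:2604.24986.

\end{thebibliography}

\end{document}
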